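\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\title{On the zero-free strips of the derivatives of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is known that the real parts of the zeros of $\zeta'(s)$ in $\sigma>1$ are dense in an interval, while the derivatives of high order have vertical strips without zeros. In this paper we find all such strips of $\zeta^{(k)}(s)$ in $\sigma>1/2$ when $k$ is large. Their number is $\lfloor x_k+O(1/x_k)\rfloor-2$, where $\lambda(x_k\log x_k)^2=k$ and $\lambda=1.570818\ldots$ is defined by a theta series. Moreover, the real parts of the zeros are dense from $1/2$ up to a point asymptotic to $2k/\log k$, where the first strip begins.
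\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq1$ be an integer and let $R_k$ be the closure of the set of the real parts of the zeros of $\zeta^{(k)}(s)$ in the half-plane $\sigma\geq1/2$, where $s=\sigma+it$. The zeros to the left of this half-plane are tied to the Riemann Hypothesis (see Speiser \cite{speiser} and Levinson and Montgomery \cite{lm}), but $R_k$ can be studied unconditionally. For $k=1$ its shape is classical: there is a constant $E$ between $2$ and $3$ such that $\zeta'(s)$ has no zeros for $\sigma>E$ and has zeros in every vertical strip between $\sigma=1$ and $\sigma=E$ (see Titchmarsh \cite[Theorem 11.5(C)]{titchmarsh}). Together with Voronin's universality theorem this gives $R_1=[1/2,E]$.

For general $k$, Spira \cite{spira} and Verma and Kaur \cite{vk} bounded $\max R_k$ by linear functions of $k$. However $R_k$ is not always an interval. To see why, write
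\[
(-1)^k\zeta^{(k)}(\sigma+it)=\sum_{n=2}^\infty a_nn^{-it},\qquad a_n=a_n(k,\sigma)=\frac{(\log n)^k}{n^\sigma},\qquad\sigma>1,
\]
and say that $a_m$ is \emph{dominant} if $a_m>\sum_{n\neq m}a_n$. If there is a dominant term, then $\sigma\notin R_k$. In this way Binder, Pauli and Saidak \cite{bps} found vertical strips without zeros between the zeros of $\zeta^{(k)}(s)$, in number of order $\sqrt k/\log k$.

The triangle inequality cannot tell whether there are other strips, and it gives no information where no term is dominant. As far as we know, the number of the strips has not been determined, not even up to its order of magnitude, and neither has the range in which the density theorem for $\zeta'(s)$ extends to $\zeta^{(k)}(s)$. Here we solve both problems for large $k$.

By a \emph{zero-free strip} we shall mean a strip $\sigma\in I$, where $I$ is a bounded connected component of $(1/2,\infty)\setminus R_k$. These strips lie in $\sigma>1$, and on each of their vertical lines we have
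\[
\arg\zeta^{(k)}(\sigma+it)=-t\log M+O(1)
\]
for an integer $M\geq3$, which we call the \emph{order} of the strip. Different strips have different orders (see Section \ref{sec:order}), so we have to decide which orders occur. Let $\lambda$ be the unique positive solution of
\begin{equation}\label{eq:lambda}
\sum_{j\in\Z}e^{-\lambda j^2/2}=2.
\end{equation}

\begin{theorem}\label{thm:main}
For every integer $M\geq3$, $\zeta^{(k)}(s)$ has a zero-free strip of order $M$ for all large $k$. For every sufficiently large $M$ there exists an integer $k_M$ such that this strip exists if and only if $k\geq k_M$, and
\[
k_M=\lambda(M\log M)^2+O(\log^2M).
\]
\end{theorem}

\begin{remark*}
By Poisson summation \eqref{eq:lambda} reads $\lambda=\frac\pi2\big(\sum_{j\in\Z}e^{-2\pi^2j^2/\lambda}\big)^2$. Hence $\lambda=1.570818\ldots$ is just above $\pi/2$.
\end{remark*}

We can now count the strips. Let $x_k>1$ be defined by $\lambda(x_k\log x_k)^2=k$.

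\begin{corollary}\label{cor:count}
Let $\nu(k)$ be the number of zero-free strips of $\zeta^{(k)}(s)$. For large $k$ their orders are $3,4,\ldots,\nu(k)+2$, and
\[
\nu(k)=\big\lfloor x_k+O(1/x_k)\big\rfloor-2.
\]
In particular $\nu(k)\sim c\sqrt k/\log k$ with $c=2/\sqrt\lambda=1.5957\ldots$, and $\nu(k)=\lfloor x_k\rfloor-2$ for all but $O(\sqrt K\log K)$ integers $k\leq K$.
\end{corollary}

\begin{proof}
The derivative of $f(x)=\lambda(x\log x)^2$ is $\asymp x\log^2x$, so $k_M=f(M+\eps_M)$ with $\eps_M\ll1/M$. Thus a large order $M$ occurs exactly when $M+\eps_M\leq x_k$, while the finitely many smaller orders all occur when $k$ is large. This proves the first statement, and the asymptotic formula follows since $x_k\sim2\sqrt{k/\lambda}/\log k$. Finally, if $k$ is large and $\nu(k)\neq\lfloor x_k\rfloor-2$, then $k$ lies between $f(M)$ and $k_M$ for some $M$. For $k\leq K$ there are $O(\sqrt K/\log K)$ such $M$, and each accounts for $O(\log^2K)$ values of $k$.
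\end{proof}

The next result describes the zeros outside the strips.

\begin{theorem}\label{thm:density}
For every $k\geq1$ the set $R_k$ is the union of finitely many disjoint compact intervals of positive length. The first one is $[1/2,b_k]$ with $b_k>1$, and for large $k$ we have
\[
\frac{k}{\log(x_k+2)}\leq b_k\leq\frac{k}{\log(x_k-2)}.
\]
In particular $b_k\sim2k/\log k$.
\end{theorem}

Behind these statements there is an approximate converse of the triangle inequality, which is uniform in $k$ and $\sigma$.

\begin{theorem}\label{thm:converse}
For every $B>0$ there exists $m_0(B)$ with the following property. Let $k\geq1$ and $\sigma>1$, with $\sigma\notin R_k$, and let $a_m$ be a largest term of the sequence $(a_n)$. If $m\geq m_0(B)$, then
\[
\sum_{n\neq m}a_n\leq(1+m^{-B})\,a_m.
\]
\end{theorem}

\begin{remark*}
For exponential polynomials with linearly independent frequencies an exact converse was proved by Moreno \cite{moreno}. For ordinary Dirichlet series there is no converse in general. For instance
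\[
(1+2^{-s})^2(1+2^{1-s})^2=1+\frac6{2^s}+\frac{13}{4^s}+\frac{12}{8^s}+\frac4{16^s}
\]
does not vanish for $0<\sigma<1$, although none of its terms is dominant there.
\end{remark*}

\begin{remark*}
We have not computed how large $M$ and $k$ must be in the above results. Hence they do not give $\nu(k)$ for any specific value of $k$.
\end{remark*}

The proofs use Bohr's passage to the infinite-dimensional torus. There the order of a strip, which is the mean motion of Jessen and Tornehave \cite{jt} in another form, becomes a vector of winding numbers. This is the analogue of the order of a component of the complement of an amoeba, introduced by Forsberg, Passare and Tsikh \cite{fpt}; in that setting dominance is called lopsidedness (see Purbhoo \cite{purbhoo}). We compute these winding numbers along suitable circles. In Section \ref{sec:flat} the circles through the trivial character show that inside a strip one term carries a fixed proportion of $\sum a_n$. In Section \ref{sec:blocks} other circles raise this proportion to almost one half, which gives Theorem \ref{thm:converse}. Theorems \ref{thm:main} and \ref{thm:density} are proved in Section \ref{sec:proofs}.

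\section{The order of a zero-free strip}\label{sec:order}

In this section $k$ is fixed, and the implied constants may depend on $k$ and on the abscissae involved. The results are essentially known (cf. Jessen and Tornehave \cite[Theorems 8 and 31]{jt}); we prove them in the form in which they will be used.

Let $\T$ be the group of the completely multiplicative functions $\chi$ with $|\chi(n)|=1$. Through the values $\chi(p)$ it is a product of circles, one for each prime, and so it is compact. The function
\[
F(s,\chi)=\sum_{n=2}^\infty\frac{\chi(n)(\log n)^k}{n^s}
\]
is continuous for $\sigma>1$ and $\chi\in\T$, and for no $\chi$ does it vanish identically in $s$. If $\chi_\tau(n)=n^{-i\tau}$, then $F(s,\chi_\tau)=(-1)^k\zeta^{(k)}(s+i\tau)$. We write $N(\sigma_1,\sigma_2;T)$ for the number of zeros of $\zeta^{(k)}(s)$, with multiplicity, such that $\sigma_1<\sigma<\sigma_2$ and $0<t\leq T$.

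\begin{lemma}[Bohr]\label{lem:bohr}
Let $\sigma_0>1$. Then $\sigma_0\in R_k$ if and only if $F(\sigma_0,\chi)=0$ for some $\chi\in\T$. In this case $N(\sigma_0-\eps,\sigma_0+\eps;T)\gg T$ as $T\to\infty$, for every $\eps>0$.
\end{lemma}

\begin{proof}
If $\beta_j+i\gamma_j$ are zeros with $\beta_j\to\sigma_0$, then $F(\sigma_0,\chi)=0$ for any limit point $\chi$ of the sequence $\chi_{\gamma_j}$. Conversely, let $F(\sigma_0,\chi)=0$ and take a circle $|s-\sigma_0|=r<\min(\eps,\sigma_0-1)$ on which $F(s,\chi)\neq0$. By Rouch\'e's theorem $F(s,\chi')$ has a zero inside the circle for every $\chi'$ in a neighbourhood of $\chi$. By the Kronecker--Weyl theorem, $\chi_\tau$ lies in this neighbourhood for a set of $\tau\in[0,T]$ of measure $\gg T$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $\sigma>1$ and $\sigma\notin R_k$. There is a unique positive integer $M=M(\sigma)$ such that
\[
F(\sigma,\chi)=\chi(M)e^{H(\chi)},\qquad\chi\in\T,
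\]
for some continuous function $H:\T\to\C$. If $g$ is a completely additive function with integer values and $\chi\in\T$, then the loop
\begin{equation}\label{eq:loop}
z\longmapsto\sum_{n=2}^\infty a_n\chi(n)z^{g(n)},\qquad|z|=1,
\end{equation}
has winding number $g(M)$ around the origin.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bohr}, $|F(\sigma,\chi)|$ has a positive minimum on $\T$. Hence some partial sum $P(\chi)=\sum_{n\leq y}a_n\chi(n)$ satisfies $|P(\chi)/F(\sigma,\chi)-1|<1/2$ on $\T$, and the quotient has a continuous logarithm. Now $P$ is a continuous function without zeros on a torus of finite dimension. Therefore it is $\prod_{p\leq y}\chi(p)^{e_p}$ times the exponential of a continuous function, where $e_p$ is its winding number in the variable $\chi(p)$. Since $P$ is a polynomial, $e_p\geq0$ by the argument principle, and we take $M=\prod_{p\le y} p^{e_p}$. The statement on \eqref{eq:loop} follows by evaluating at the functions $n\mapsto\chi(n)z^{g(n)}$. Taking for $g$ the $p$-adic valuations $v_p$ we see that $M$ is unique.
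\end{proof}

Putting $\chi=\chi_t$ we find that $M(\sigma)$ is the order defined in the introduction. If $a_m$ is dominant, then $F(\sigma,\chi)/\chi(m)$ has positive real part on $\T$, so that $\sigma\notin R_k$ and $M(\sigma)=m$. In particular $R_k$ is bounded and $M(\sigma)=2$ for large $\sigma$.

\begin{lemma}\label{lem:count}
If $1<\sigma_1<\sigma_2$ and $\sigma_1,\sigma_2\notin R_k$, then
\begin{equation}\label{eq:count}
N(\sigma_1,\sigma_2;T)=\frac T{2\pi}\log\frac{M(\sigma_1)}{M(\sigma_2)}+O(1).
\end{equation}
The function $M(\sigma)$ is constant on each component of $(1,\infty)\setminus R_k$, it decreases strictly from any component to any later one, and it is at least $2$. For every $\eta>0$, only finitely many components meet $(1+\eta,\infty)$.
\end{lemma}

\begin{proof}
The function $2^s(-\log2)^{-k}\zeta^{(k)}(s)$ is bounded in every half-plane $\sigma\geq1+\eta$ and tends to $1$ as $\sigma\to\infty$, uniformly in $t$. By Jensen's formula it has $O(1)$ zeros with $\sigma\geq1+\eta$ and $T\leq t\leq T+1$, and its argument varies by $O(1)$ along any horizontal segment in $\sigma\geq1+\eta$ which contains no zero (see \cite[\S9.4]{titchmarsh}). On the lines $\sigma=\sigma_j$ we have $\arg\zeta^{(k)}(s)=-t\log M(\sigma_j)+O(1)$, so the argument principle gives \eqref{eq:count}.

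By Lemma \ref{lem:bohr}, the left-hand side of \eqref{eq:count} is $\gg T$ if $(\sigma_1,\sigma_2)$ meets $R_k$, and it is zero otherwise. This proves the second statement. Finally, \eqref{eq:count} with $\sigma_2$ large shows that $M(\sigma)$ is bounded for $\sigma>1+\eta$, which proves the last one.
\end{proof}

\begin{proposition}\label{prop:isolated}
The set $R_k$ has no isolated points in $(1,\infty)$.
\end{proposition}

\begin{proof}
Suppose that $\sigma_0>1$ is isolated, and let $M_-$ and $M_+$ be the values of $M(\sigma)$ on its two sides. Take $\chi\in\T$ with $F(\sigma_0,\chi)=0$ and a prime $p\nmid M_-M_+$. The function
\[
G(s,z)=\sum_{n=2}^\infty\frac{\chi(n)(\log n)^k}{n^s}z^{v_p(n)}
\]
is holomorphic for $\sigma>1$ and $|z|<p$. If $\sigma\neq\sigma_0$ is close to $\sigma_0$, then by Lemma \ref{lem:order}, applied to $\chi\chi_t$, the loop $G(s,z)$, $|z|=1$, has winding number $0$. Hence $G(s,z)\neq0$ for such $\sigma$ and all $|z|\leq1$.

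Let $D$ be a small closed disc centred at $\sigma_0$ in which $G(s,1)$ vanishes only at the centre. For $z$ near $1$ let $s_1(z),\ldots,s_r(z)$ be the zeros of $G(s,z)$ in $D$, with multiplicity. The sum $\sum_j(s_j(z)-\sigma_0)^2$ is holomorphic in $z$ and vanishes at $z=1$. If also $|z|\leq1$, then every $s_j(z)$ has real part $\sigma_0$, so every term of the sum is real and non-positive. By the open mapping theorem the sum is identically zero, and thus $s_j(z)=\sigma_0$ for these $z$. Therefore $G(\sigma_0,z)$ vanishes identically. Its coefficient of $z$ gives
\[
\sum_{\substack{n\geq1\\p\nmid n}}\frac{\chi(n)}{n^{\sigma_0}}\Big(1+\frac{\log n}{\log p}\Big)^k=0.
\]
Letting $p\to\infty$ we obtain $\sum_{n\geq1}\chi(n)n^{-\sigma_0}=0$ by dominated convergence. This is impossible, since the series is an absolutely convergent Euler product.
\end{proof}

\section{On sums without a large term}\label{sec:flat}

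For $k\geq1$ and $\sigma>1$ we put
\[
a(y)=\frac{(\log y)^k}{y^\sigma}\quad(y\geq1),\qquad x=e^{k/\sigma},\qquad S=\sum_{n\geq1}a_n,\qquad A=\max_na_n,
\]
where $a_n=a(n)$. The function $a(y)$ is strictly increasing for $y\leq x$ and strictly decreasing for $y\geq x$. In particular, if $a_m=A$, then $|m-x|<1$.

\begin{lemma}\label{lem:classes}
For all integers $d\geq1$ and $r$ we have
\[
\Big|\sum_{n\equiv r\bmod d}a_n-\frac Sd\Big|\leq A.
\]
\end{lemma}

\begin{proof}
For $0<u<A$ the set $I_u=\{n:a_n>u\}$ consists of finitely many consecutive integers. So the number of its elements in a given class mod $d$ differs from $|I_u|/d$ by at most $1$. It remains to integrate over $u$.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $k\geq1$ and $\sigma>1$. If $S>24A$, then $\sigma\in R_k$.
\end{proposition}

\begin{proof}
Suppose that $\sigma\notin R_k$ and let $M=M(\sigma)$. By Lemma \ref{lem:order} with $\chi=1$, for every prime $p$ the integer $v_p(M)$ is the winding number of
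\[
G_p(z)=\sum_na_nz^{v_p(n)},\qquad|z|=1.
\]
If $p\geq3$, Lemma \ref{lem:classes} gives $\sum_{p\mid n}a_n\leq S/3+A<S/2$. Thus the constant term of $G_p$ exceeds the sum of the other coefficients, and $v_p(M)=0$.

For $p=2$ we apply Lemma \ref{lem:classes} to the classes $1\bmod2$, $2\bmod4$, $4\bmod8$ and $0\bmod8$. Writing $Q(z)=\frac12+\frac z4+\frac{z^2}8$, we get
\[
|G_2(z)-SQ(z)|\leq\frac S8+4A<\frac7{24}S,\qquad|z|\leq1.
\]
On the other hand, for $|z|\leq 1$,
\[
|Q(z)|=\frac12\Big|\frac{1-z^3/8}{1-z/2}\Big|\geq\frac12\cdot\frac{7/8}{3/2}=\frac7{24}.
\]
Hence $G_2$ has no zeros in the closed unit disc, and $v_2(M)=0$. We conclude that $M=1$, against Lemma \ref{lem:count}.
\end{proof}

\begin{corollary}\label{cor:finite}
For every $k\geq1$ there exists $\eta>0$ such that $[1/2,1+\eta]\subseteq R_k$. Moreover $\nu(k)$ is finite.
\end{corollary}

\begin{proof}
As $\sigma\to1^+$ we have $S\to\infty$, while $A$ stays bounded. So $(1,1+\eta]\subseteq R_k$ for some $\eta>0$.

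Let now $1/2<\sigma_0<1$, and let $D$ be a closed disc centred at $\sigma_0$ and contained in $1/2<\sigma<1$. By the universality theorem (see Steuding \cite[Chapter 1]{steuding}), every function which is holomorphic and without zeros on a neighbourhood of $D$ is a uniform limit on $D$ of shifts $\zeta(s+i\tau)$. We apply this to $1+(s-\sigma_0)^{k+1}$. The $k$-th derivatives of the shifts converge to $(k+1)!\,(s-\sigma_0)$ inside $D$, so by Hurwitz's theorem $\sigma_0\in R_k$. Since $R_k$ is closed, the first statement follows. The second one is then given by Lemma \ref{lem:count}.
\end{proof}

\section{Blocks of consecutive integers}\label{sec:blocks}

From now on the implied constants do not depend on $k$ or $\sigma$. We keep the notation of Section \ref{sec:flat} and we set
\[
\kappa=\frac k{(x\log x)^2},\qquad h(u)=u-1-\log u.
\]
Since $\sigma=k/\log x$, we have
\begin{equation}\label{eq:exact}
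\frac{a(y)}{a(x)}=\exp\Big(-k\,h\Big(\frac{\log y}{\log x}\Big)\Big),\qquad y>1.
\end{equation}
If $0<|y-x|\leq x/2$, then $0.81\leq x|\log(y/x)|/|y-x|\leq1.39$. Moreover $h(1+w)\sim w^2/2$ as $w\to0$. Hence, when $x$ exceeds an absolute constant,
\begin{equation}\label{eq:h}
\frac{(y-x)^2}{4(x\log x)^2}\leq h\Big(\frac{\log y}{\log x}\Big)\leq\frac{(y-x)^2}{(x\log x)^2},\qquad|y-x|\leq\frac x2,
\end{equation}
and in the same range
\begin{equation}\label{eq:gauss}
e^{-\kappa(y-x)^2}\leq\frac{a(y)}{a(x)}\leq e^{-\kappa(y-x)^2/4}.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\kappa\geq\kappa_0>0$, let $x$ be large in terms of $\kappa_0$, and let $0<J\leq x/4$. Then
\[
\sum_{|n-x|\geq J}a_n\ll_{\kappa_0}a(x)e^{-\kappa J^2/4}.
\]
\end{lemma}

\begin{proof}
For the terms with $|n-x|\leq x/2$ this follows from \eqref{eq:gauss}. For $y\geq3x/2$ we have
\[
\frac{d\log a(y)}{d\log y}=\frac k{\log y}-\frac k{\log x}\leq-\frac{\kappa x^2}3\leq-2,
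\]
so that $a(y)\leq a(3x/2)\,(3x/(2y))^2$. For $y\leq x/2$ we have $a(y)\leq a(x/2)$. By \eqref{eq:gauss} the remaining terms thus contribute
\[
\ll xa(x)e^{-\kappa x^2/16}\leq a(x)e^{-\kappa x^2/64}\leq a(x)e^{-\kappa J^2/4}.\qedhere
\]
\end{proof}

We shall also need the multiplicative independence of a few consecutive integers. Much stronger results are known (see e.g. Turk \cite{turk}), but the following elementary one is enough.

\begin{lemma}\label{lem:indep}
If $J\geq1$ and $(2J)!<m-J$, then the integers of $\mathcal B=\{m-J,\ldots,m+J\}$ are multiplicatively independent. Consequently the values $\chi(n)$, $n\in\mathcal B$, of a function $\chi\in\T$ can be prescribed arbitrarily on the unit circle, and there is a completely additive function $g$ with integer values such that $g(m)>0$ and $g(n)=0$ for $n\in\mathcal B\setminus\{m\}$.
\end{lemma}

\begin{proof}
Suppose that $\prod_{n\in\mathcal B}n^{e_n}=1$, with integers $e_n$ not all zero. Inverting the relation if necessary, we may assume that $e=\max|e_n|=e_l$ for some $l\in\mathcal B$. Then $l^e$ divides $\prod_{n\neq l}n^e$. Hence $l$ divides $\prod_{n\neq l}n$, and so it divides $\prod_{n\neq l}|n-l|$. The last product is at most $(2J)!<l$, a contradiction.

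It follows that the vectors $(v_p(n))_p$, $n\in\mathcal B$, are linearly independent. The two consequences are obtained by solving a linear system, over the reals for the arguments of the $\chi(p)$ and over the rationals for the $g(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Proposition \ref{prop:flat} we have $S\leq24a_m$. Since $a_m\geq a_{m+1}\geq\cdots$, this gives $a_{m+48}\leq S/49<a(x)/2$. On the other hand $a_{m+48}\geq a(x)e^{-49^2\kappa}$ by \eqref{eq:gauss}. Therefore
\[
\kappa\geq\kappa_0=\frac{\log2}{49^2}.
\]
Let $J=\lfloor(\log m)^{2/3}\rfloor$. For large $m$ Lemma \ref{lem:indep} applies, and we take $\mathcal B$ and $g$ from there. By Lemma \ref{lem:tail} and the inequality $a(x)\leq e^\kappa a_m$, we have
\[
\eps=\sum_{n\notin\mathcal B}a_n\ll a_me^{-\kappa_0(J^2/4-1)}.
\]
So $\eps\leq\frac12m^{-B}a_m$ if $m\geq m_0(B)$. It is thus sufficient to show that $U\leq a_m+\eps$, where $U=\sum_{n\in\mathcal B\setminus\{m\}}a_n$.

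Suppose that $U>a_m+\eps$. For $\chi\in\T$ the loop \eqref{eq:loop} has the form
\[
a_m\chi(m)z^{g(m)}+V(\chi)+E(\chi,z),\qquad V(\chi)=\sum_{n\in\mathcal B\setminus\{m\}}a_n\chi(n),\qquad|E(\chi,z)|\leq\eps.
\]
For $\chi=1$ we have $V(\chi)=U>a_m+\eps$, so the winding number is $0$. Now let $a'\leq a_m$ be the largest term of $U$. Since the phases in $V(\chi)$ are arbitrary, the polygon inequality shows that
\[
\min_{\chi\in\T}|V(\chi)|=\max(0,2a'-U)<a_m-\eps.
\]
For a minimizing $\chi$ the winding number is therefore $g(m)>0$. This is a contradiction, because by Lemma \ref{lem:order} the winding number does not depend on $\chi$.
\end{proof}

The term $a_m$ in Theorem \ref{thm:converse} may just fail to be dominant. Nevertheless it determines the order in the range that we need.

\begin{proposition}\label{prop:identify}
There exists an absolute constant $m_1$ such that, if $\sigma>1$, $\sigma\notin R_k$, $\kappa\leq3$ and $a_m$ is a largest term with $m\geq m_1$, then $M(\sigma)=m$.
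\end{proposition}

\begin{proof}
Let $p$ be a prime. Among $m+1,\ldots,m+4$ there are two integers $n_1$ and $n_2$ not divisible by $p$, and $a_{n_1},a_{n_2}\geq e^{-75}a_m$ by \eqref{eq:gauss}. By Lemma \ref{lem:indep} we can choose $\chi\in\T$ with $\chi(n_1)=-\chi(n_2)$. Then Theorem \ref{thm:converse} with $B=1$ gives, for $|z|=1$ and $m$ large,
\[
\Big|\sum_{n\neq m}a_n\chi(n)z^{v_p(n)}\Big|\leq\sum_{n\neq m}a_n-2\min(a_{n_1},a_{n_2})\leq\Big(1+\frac1m-2e^{-75}\Big)a_m<a_m.
\]
Hence the loop \eqref{eq:loop} with $g=v_p$ has winding number $v_p(m)$. By Lemma \ref{lem:order} we get $v_p(M(\sigma))=v_p(m)$ for every $p$.
\end{proof}

\section{The appearance of the strips}\label{sec:proofs}

We first find out for which $k$ a given term can be dominant. For an integer $M\geq2$ and $u>0$ we define
\[
\Theta_k(M,\sigma)=\sum_{n\neq M}\frac{a_n(k,\sigma)}{a_M(k,\sigma)},\qquad\Theta_k(M)=\inf_{\sigma>1}\Theta_k(M,\sigma),\qquad\theta(u)=2\sum_{j=1}^\infty e^{-uj^2/2}.
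\]
If $M\geq3$ and $\Theta_k(M)<1$, then $\zeta^{(k)}(s)$ has a zero-free strip of order $M$. Note that $\theta'(u)<0$, that $\theta(\lambda)=1$, and that $\theta(1)>1>\theta(2)$.

\begin{lemma}\label{lem:contraction}
For every $M\geq2$ there exists $\rho_M<1$ such that $\Theta_{k+1}(M)\leq\rho_M\Theta_k(M)$ for all $k\geq1$. For large $M$ we may take $\rho_M=\exp\big(-\frac14(M\log M)^{-2}\big)$.
\end{lemma}

\begin{proof}
If $(k,\sigma)$ is replaced by $(k+1,\sigma+1/\log M)$, then for $n\geq2$ the ratio $a_n/a_M$ is multiplied by $\exp(-h(\log n/\log M))$. For $n\neq M$ this factor is less than $1$, and it is largest at $n=M-1$ or $n=M+1$. The last statement follows from \eqref{eq:h}.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $M$ be large and $u=k/(M\log M)^2\in[1,3]$. Then both $\Theta_k(M,k/\log M)$ and $\Theta_k(M)$ are equal to $\theta(u)+O(M^{-2})$.
\end{lemma}

\begin{proof}
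Take first $\sigma=k/\log M$, so that $x=M$ and $\kappa=u$. Put $w_j=a_{M+j}/a_M$ and $\ell_j=\log(1+j/M)$. By \eqref{eq:exact}, for $|j|\leq\log M$ we have
\[
\log w_j=-uM^2\Big(\frac{\ell_j^2}2-\frac{\ell_j^3}{3\log M}+O(\ell_j^4)\Big)=-\frac{uj^2}2+\frac{Cj^3}M+O\Big(\frac{j^4}{M^2}\Big),
\]
where $C=u\big(\frac12+\frac1{3\log M}\big)$ is bounded. Hence, for $1\leq j\leq\log M$,
\[
w_j+w_{-j}=2e^{-uj^2/2}\big(1+O(j^6M^{-2})\big).
\]
By Lemma \ref{lem:tail} the terms with $|j|>\log M$ contribute $O(M^{-2})$, and the same is true in the series $\theta(u)$. So
\[
\Theta_k(M)\leq\Theta_k(M,k/\log M)=\theta(u)+O(M^{-2}).
\]

For the lower bound, note that replacing $\sigma$ by $\sigma+\eta$ multiplies $w_j$ by $e^{-\eta\ell_j}$. For $1\leq j\leq\log M$ let $\alpha\in(0,1)$ be defined by $\alpha\ell_j+(1-\alpha)\ell_{-j}=0$, so that $\alpha=\frac12+O(j/M)$. By the weighted arithmetic-geometric mean inequality we have, for every real $\eta$,
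\[
w_je^{-\eta\ell_j}+w_{-j}e^{-\eta\ell_{-j}}\geq\frac{w_j^\alpha\,w_{-j}^{1-\alpha}}{\alpha^\alpha(1-\alpha)^{1-\alpha}}=2e^{-uj^2/2}\big(1+O(j^4M^{-2})\big).
\]
Here we used that $\alpha^\alpha(1-\alpha)^{1-\alpha}=\frac12+O(j^2M^{-2})$ and that $(2\alpha-1)Cj^3/M\ll j^4M^{-2}$. Summing over $j$ we obtain $\Theta_k(M)\geq\theta(u)-O(M^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:contraction}, $\Theta_k(M)\to0$ as $k\to\infty$ for each fixed $M$. This gives the first statement.

Let $M$ be large. We claim that, for every $k\geq1$,
\begin{equation}\label{eq:claim}
\text{if $\zeta^{(k)}(s)$ has a zero-free strip of order $M$, then }\Theta_k(M)\leq1+M^{-3}.
\end{equation}
Indeed, let $\sigma$ be an abscissa in this strip. By Corollary \ref{cor:finite} each derivative has finitely many strips, so we may assume that $k$ is large as well. Let $M_1$ be the largest integer with $2(M_1\log M_1)^2\leq k$. Then $M_1$ is large and
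\[
2\leq\frac{k}{(M_1\log M_1)^2}\leq3.
\]
If $M\leq M_1$, then $k\geq k'=\lceil2(M\log M)^2\rceil$, and Lemmas \ref{lem:contraction} and \ref{lem:theta} give $\Theta_k(M)\leq\Theta_{k'}(M)<1$.

Suppose then that $M>M_1$. By Lemma \ref{lem:theta} the term of index $M_1$ is dominant at the abscissa $k/\log M_1$. Hence $\sigma<k/\log M_1$ by Lemma \ref{lem:count}, that is $x=e^{k/\sigma}>M_1$. It follows that $\kappa\leq3$ and that a largest term $a_m$ at $\sigma$ has index $m\geq M_1$. Proposition \ref{prop:identify} now gives $m=M$, and \eqref{eq:claim} follows from Theorem \ref{thm:converse} with $B=3$.

Let $k_M$ be the least $k$ for which there is a strip of order $M$. If $k>k_M$, then by \eqref{eq:claim} and Lemma \ref{lem:contraction}
\[
\Theta_k(M)\leq(1+M^{-3})\exp\Big(-\frac1{4(M\log M)^2}\Big)<1.
\]
So the strip exists exactly for $k\geq k_M$.

It remains to estimate $k_M$. Since $\theta(1)>1>\theta(2)$, Lemmas \ref{lem:contraction} and \ref{lem:theta} show that $\Theta_k(M)>1+M^{-3}$ for $k\leq\lceil(M\log M)^2\rceil$, and that $\Theta_k(M)<1$ for $k=\lceil2(M\log M)^2\rceil$. Thus Lemma \ref{lem:theta} applies both to $k_M$ and to $k_M-1$, and the two values of $u$ differ by less than $M^{-2}$. By \eqref{eq:claim} and the minimality of $k_M$ we have
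\[
\Theta_{k_M}(M)\leq1+M^{-3}\qquad\text{and}\qquad\Theta_{k_M-1}(M)\geq1.
\]
Hence $u=k_M/(M\log M)^2$ satisfies $\theta(u)=1+O(M^{-2})$. As $\theta'$ is bounded away from zero on $[1,3]$, we conclude that $u=\lambda+O(M^{-2})$. \qed

\subsection{Proof of Theorem \ref{thm:density}}
By Corollary \ref{cor:finite} the compact set $R_k$ has finitely many components, and the first one contains $[1/2,1+\eta]$. By Proposition \ref{prop:isolated} none of them is a point.

Let $k$ be large, and suppose that $\sigma\notin R_k$ for some $1<\sigma\leq k/\log(x_k+2)$. Then $x\geq x_k+2$, so $\kappa<\lambda<3$ and a largest term $a_m$ has index $m>x_k+1$. By Proposition \ref{prop:identify} there is a zero-free strip of order $m$. However, by Corollary \ref{cor:count} every order is at most $x_k+O(1/x_k)$. This contradiction proves the lower bound for $b_k$.

For the upper bound we take $M=\lfloor x_k\rfloor-1$, so that $x_k-2<M\leq x_k-1$. Then $u=k/(M\log M)^2$ satisfies $\lambda+\lambda/M\leq u\leq3$. By Lemma \ref{lem:theta},
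\[
\Theta_k(M,k/\log M)\leq\theta(\lambda+\lambda/M)+O(M^{-2})<1.
\]
Therefore $k/\log M\notin R_k$, and $b_k<k/\log M<k/\log(x_k-2)$. Finally $\log x_k\sim\frac12\log k$, which gives $b_k\sim2k/\log k$. \qed

\end{document}
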